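\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

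\title[The mixed problem with a characteristic boundary]{The mixed problem for hyperbolic equations with a characteristic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory of Kreiss and Sakamoto is extended to characteristic boundaries, for operators with variable coefficients. For strictly hyperbolic equations of any order we give a necessary and sufficient condition for strong well-posedness. The Cauchy-Dirichlet problem always meets it, at an explicit level of normal regularity. For first-order systems of constant multiplicity, symmetric or not, the uniform Lopatinskii condition is necessary and sufficient if no line parallel to the conormal is characteristic. Symmetric systems may have such lines, provided the symbol has constant rank on their complexifications. Without this proviso, an infinite loss of derivatives can occur under the uniform Lopatinskii condition.
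\end{abstract}

\maketitle

\section{Introduction}

The Moore-Gibson-Thompson (MGT) operator
\[
\partial_t^3+\alpha\partial_t^2-c^2\Delta-b\Delta\partial_t\,,\qquad b>0,
\]
is strictly hyperbolic, but the lateral boundary of every cylinder is characteristic for it. In their study of its Cauchy-Dirichlet problem, Bucci and Eller \cite{BE} point out that no general theorem covers this situation. Sakamoto \cite{Sa} excludes characteristic boundaries, and H\"ormander \cite[Section 12.9]{Ho} requires constant coefficients and gives no estimates. For first-order systems the corresponding question goes back to Majda and Osher \cite{MO}. Ruan and Witt \cite{RW} count it among the major open problems of the field.

This article provides a general theory for the initial-boundary value problem (IBVP)
\begin{equation}\label{ibvp}
Pu=f\ \text{ in } Q,\qquad Bu=g\ \text{ on }\Sigma,\qquad u=0\ \text{ for } t<T_0,
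\end{equation}
when $\Sigma$ is characteristic. Here $\Omega\subset\R^d$, $d\ge2$, is a bounded domain with smooth connected boundary $\Gamma$ and interior unit normal $\nu$. We set $Q=(-\infty,T)\times\Omega$ and $\Sigma=(-\infty,T)\times\Gamma$, and the data vanish for $t<T_0$.

The usual method begins by solving the equation for the normal derivatives, which at a characteristic boundary produces symbols with poles. We regard the symbol instead as a matrix pencil in the normal frequency $\xi\in\C\cup\{\infty\}$. A pole is then a real root at $\xi=\infty$, and a single contour integral gives a symmetrizer for every real root, finite or not. The only new obstruction comes from frequencies at which the determinant of the pencil vanishes identically.

The results are stated in Subsection~\ref{s:main} and compared with earlier work in Subsection~\ref{s:lit}. Section~\ref{s:sym} constructs the symmetrizer, and Section~\ref{s:red} shows that the construction applies to $P$. The well-posedness theorems are proved in Section~\ref{s:proof}, and the counterexample in Section~\ref{s:ex}.

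\subsection{Main results}\label{s:main}
Let $D=-i\partial$. All coefficients are smooth on $\R\times\overline\Omega$, and lower-order terms are arbitrary. The operator $P$ is of one of two types.
\begin{itemize}
\item[(E)] A scalar operator of order $m\ge2$ with principal symbol $p=\prod_j(\tau+\lambda_j(\omega))$, where the $\lambda_j$ are real and distinct for $\omega\in\R^d\setminus\{0\}$.
\item[(S)] An $m\times m$ system $D_t+\sum_{j=1}^dA_jD_j+A_0$, where $A(\omega)=\sum\omega_jA_j$ is diagonalizable with real eigenvalues $\lambda_j(\omega)$ of constant multiplicities for $\omega\in\R^d\setminus\{0\}$. We put $p=\det(\tau+A(\omega))$.
\end{itemize}
Dependence on the base point is understood. We assume that $\R\times\Gamma$ is characteristic at each of its points. Thus one of the $\lambda_j$, denoted by $\lambda_0$, vanishes there at $\omega=\nu$. Nothing is assumed about nearby surfaces. Let $k$ be the number of positive $\lambda_j(\nu)$, counted with multiplicity. We impose $k$ boundary conditions.

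Near the boundary we use coordinates $(t,y,x)$, where $y\in\Gamma$ is the nearest boundary point and $x\ge0$ solves
\begin{equation}\label{eik}
\partial_tx+\lambda_0(\nabla x)=0,\qquad x|_{t=0}=\operatorname{dist}(\cdot,\Gamma)\,;
\end{equation}
see Subsection~\ref{s:coord}. The dual variables are $(\tau,\eta,\xi)$. A real pair $(\tau,\eta)\neq0$ at a boundary point defines a \emph{characteristic line} if
\[
p(\tau,\eta,\xi)=0\qquad\text{for all }\xi.
\]
We use the norms
\[
\|f\|_\gamma=\|e^{-\gamma t}f\|_{L^2(Q)},\qquad
|g|^2_{j,\gamma}=\sum_{|\alpha|\le j}\gamma^{2j-2|\alpha|}\|e^{-\gamma t}D^\alpha_{t,y}g\|^2_{L^2(\Sigma)}.
\]

For type (S), put $\tr u=A(\nu)u|_\Sigma$ and $Bu=\widetilde B\tr u$, with a smooth $k\times m$ matrix $\widetilde B$. This is the usual requirement $\ker A(\nu)\subset\ker B$. Solutions are sought in $L^2(Q)$, and the desired estimate is
\begin{equation}\label{estS}
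\gamma\|u\|^2_\gamma+|\tr u|^2_{0,\gamma}\lesssim\gamma^{-1}\|f\|^2_\gamma+|g|^2_{0,\gamma}.
\end{equation}

For type (E), \eqref{eik} gives $P=\sum_{j=0}^{m-1}D_x^ja_j$, with tangential differential operators $a_j$ of order $m-j$. Put $P_i=\sum_{j\ge i}D_x^{j-i}a_j$. These are the operators of order $m-i$ which occur in Green's formula. Fix a \emph{level} $r\in\{0,\dots,m-1\}$, let $s=m-1-r$, and define
\[
\tr u=\big(u,\dots,D_x^{r-1}u,\ P_1u,\dots,P_su\big)\big|_\Sigma,\qquad
B_lu=\sum_{j<r}b_{lj}D_x^ju+\sum_{i=1}^sc_{li}P_iu\quad(1\le l\le k).
\]
Here $b_{lj}$ and $c_{li}$ are tangential differential operators of orders at most $m_l-j$ and $m_l-m+i$, with $m_l\le m-1$. Fix a small $\delta_0>0$. Let $\|u\|^2_{(r),\gamma}$ be the sum of the squared $L^2$ norms of $\gamma^{m-1-|\alpha|}e^{-\gamma t}D^\alpha u$, $|\alpha|\le m-1$. All these derivatives are measured in $Q\setminus\{x<\delta_0\}$, and those with at most $r$ factors $D_x$ are also measured in $\{x<2\delta_0\}$. Solutions are sought in the space with this norm, and the desired estimate is
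\begin{equation}\label{estE}
\gamma\|u\|^2_{(r),\gamma}+\sum_{j<r}|D_x^ju|^2_{m-1-j,\gamma}+\sum_{i=1}^s|P_iu|^2_{i-1,\gamma}
\lesssim\gamma^{-1}\|f\|^2_\gamma+\sum_{l=1}^k|g_l|^2_{m-1-m_l,\gamma}.
\end{equation}
For $r=m-1$ this is Sakamoto's estimate without the trace of $D_x^{m-1}u$.

For both types the equation gives $\tr u$ a meaning as a distribution. We call \eqref{ibvp} \emph{strongly well-posed} if, for all $T_0<T$ and all data of finite norm, it has a unique solution, and \eqref{estS} or \eqref{estE} holds uniformly for large $\gamma$.

Freeze the principal parts of $P$, $\tr$ and $B$ at a boundary point, and replace $(D_t,D_y)$ by $\zeta=(\tau-i\gamma,\eta)$. We mark the resulting operators by a subscript $\zeta$. The \emph{uniform Lopatinskii condition} asks, at each boundary point, for a constant $C$ such that
\begin{equation}\label{ULC}
|\tr_\zeta V|\le C|B_\zeta V|
\end{equation}
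whenever $|\zeta|=1$, $\gamma>0$, and $V(x)$ is an exponentially decaying solution of $P_\zeta V=0$.

\begin{theorem}\label{t:E}
Let $P$ be of type {\rm(E)}.

(a) The IBVP \eqref{ibvp} is strongly well-posed at level $r$ if and only if \eqref{ULC} holds at that level and either there is no characteristic line or $r=k$.

(b) For every $P$, the Cauchy-Dirichlet problem, $B_l=D_x^{l-1}$ and $m_l=l-1$ for $1\le l\le k$, is strongly well-posed at level $k$.
\end{theorem}

\begin{theorem}\label{t:S}
Let $P$ be of type {\rm(S)}, and assume one of the following.

(a) There is no characteristic line.

(b) The matrices $A_1,\dots,A_d$ are Hermitian, and on each characteristic line the principal symbol has rank equal to $\rank A(\nu)$ for all $\xi\in\C$.

\noindent Then \eqref{ibvp} is strongly well-posed if and only if \eqref{ULC} holds. In that case, if $A_1,\dots,A_d$ are Hermitian, any initial value $u(T_0)\in L^2(\Omega)$ may be prescribed, and the solution satisfies $u\in C([T_0,T],L^2(\Omega))$ and $\tr u\in L^2$.
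\end{theorem}

The rank condition in (b) cannot be dropped.

\begin{theorem}\label{t:C}
On $\Omega=(\R/2\pi\mathbb Z)\times(0,\infty)$ there are a Hermitian $6\times6$ system of type {\rm(S)}, with smooth coefficients depending only on $t$ and with constant singular $A(\nu)$, and a constant $B$, with the following properties. Condition \eqref{ULC} holds uniformly in $t$. Yet there are $T_n\in(0,1)$ and smooth functions $u_n$ on $Q_n=(-\infty,T_n)\times\Omega$, vanishing for $t<0$, such that $Bu_n=0$ and
\[
\|u_n\|_{L^2(Q_n)}\big/\|Pu_n\|_{H^l(Q_n)}\longrightarrow\infty\qquad\text{for every }l.
\]
\end{theorem}

\begin{remarks}[\sl Characteristic lines]
(i) A characteristic line forces $2k=m-1$ for type (E) and $2k=\rank A(\nu)$ for type (S); see \eqref{egamma}. Hence \eqref{ULC} alone decides well-posedness for all equations of even order, and for all systems with unequal numbers of incoming and outgoing modes.

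(ii) For the MGT equation $k=1$, and $\tau=0$ defines characteristic lines. Thus $r=1$ is the only possible level, whatever the boundary operator and the lower-order terms. The trace $P_1u$ is essentially $(c^2+b\partial_t)\partial_\nu u$, which explains the trace regularity found in \cite{BE}. The estimate left open in \cite[Section 3]{BE} contains the trace estimate of level $2$, and Subsection~\ref{s:nec} shows that it fails.

(iii) After symmetrization, the linearized Euler equations at a wall and the isotropic Maxwell equations satisfy Theorem~\ref{t:S}(b). Indeed, the maps $(q,v)\mapsto(\omega\cdot v,q\omega)$ and $E\mapsto\omega\times E$ have constant rank for complex $\omega\ne0$.
\end{remarks}

\begin{remark}[\sl Scope]
Except for Hermitian systems, we treat zero initial data and do not prove a semigroup estimate. Systems with characteristic lines which violate Theorem~\ref{t:S}(b) are not classified. Theorem~\ref{t:C} and Remark~\ref{r:ns} show that \eqref{ULC} is insufficient for them in general.
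\end{remark}

\subsection{Background, literature review}\label{s:lit}
For non-characteristic boundaries, the equivalence of \eqref{ULC} with strong well-posedness is due to Kreiss \cite{Kr} and Sakamoto \cite{Sa}; see also \cite{CP}. M\'etivier \cite{Me1} extended it to constant multiplicities.

At a characteristic boundary, symmetric systems with dissipative boundary conditions are well understood \cite{Ra,Se}. General boundary conditions were treated by Majda and Osher \cite{MO} and by Benzoni-Gavage and Serre \cite[Chapter 6]{BS}, for symmetric systems under additional structural assumptions. We do not claim that Theorem~\ref{t:S}(b) contains every case treated there. Eller \cite{El}, building on \cite{GMWZ}, removed the structural assumptions for symmetric systems with constant coefficients. Theorem~\ref{t:C} shows that this is impossible for variable coefficients. M\'etivier \cite{Me2} gave an ill-posed symmetric problem satisfying \eqref{ULC}, but it has variable multiplicities.

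Example B.1 of \cite{MO} has been taken to show that symmetry is needed at a characteristic boundary; see \cite{El}. By Theorem~\ref{t:S}(a), it is not needed unless there are characteristic lines. For higher-order equations with variable coefficients we know of no earlier general result. Totally characteristic problems, which take no boundary conditions, are discussed in \cite{RW}.

Several ingredients below are borrowed. The weighting of the boundary form at a multiple root is modelled on \cite{Kr}. Lemma~\ref{l:KYP} is a form of the Kalman-Yakubovich-Popov lemma, and its proof is Rantzer's \cite{Rn}. The pencil \eqref{bk} is a block Kronecker linearization \cite{DLPV}. Coordinates given by an eikonal equation are used for vortex sheets in \cite{CS}. The passage from a symmetrizer to existence and causality follows the classical scheme \cite{CP,BS}.

\section{An approach based on matrix pencils: the symmetrizer}\label{s:sym}

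\subsection{Preliminaries}
For a matrix $Y$ let $\Re Y=(Y+Y^*)/2$ and $\Im Y=(Y-Y^*)/2i$. For a holomorphic matrix function let $Y^\dagger(\xi)=Y(\bar\xi)^*$. A dot denotes $i\partial_\gamma$ at $\gamma=0$. Put $\widehat\R=\R\cup\{\infty\}$.

Consider a square pencil and a boundary matrix
\[
\cL(\xi)=\xi A(X)+G(X,\gamma),\qquad B=\widetilde B(X,\gamma)A(X).
\]
They are smooth for $(X,\gamma)$ near $(X_0,\gamma_*)$, $\gamma\ge0$, and $A$ has constant rank. The first hypothesis is:
\begin{itemize}
\item[(H1)] For $\gamma>0$, $\det\cL$ has degree $\rank A$ in $\xi$ and has no real zero.
\end{itemize}
Let $\cF_\pm(\gamma)$ consist of the vectors $Au(0)$, where $u$ solves $\cL(D_x)u=0$ at $(X_0,\gamma)$ and decays as $x\to\pm\infty$. By the Weierstrass normal form, $\ran A=\cF_+\oplus\cF_-$, and $\dim\cF_\pm$ is the number of zeros of $\det\cL$ in $\pm\Im\xi>0$. If $\hat u$ is the Fourier transform of $u1_{\pm x>0}$, then
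\begin{equation}\label{FT}
\cL(\xi)^{-1}Au(0)=\pm i\hat u(\xi).
\end{equation}

When $\gamma_*=0$, put $\cN(\xi)=\ker\cL(X_0,0,\xi)$ and $\cN(\infty)=\ker A(X_0)$. We then add two hypotheses.
\begin{itemize}
\item[(H2)] Let $\xi_0\in\widehat\R$ and $\mu=\dim\cN(\xi_0)>0$. There are a scalar $\ell$ and a matrix $\Theta$, smooth in $(X,\gamma)$ and holomorphic in $\xi$ near $\xi_0$, such that
\[
\Theta\cL=\cL\Theta=\ell I
\]
and $\ell^{-\mu}\det\cL$ is holomorphic for $\xi\neq\infty$. The function $\ell$ is real for $\gamma=0$ and real $\xi$. At $X_0$ we have $\dot\ell(\xi_0)>0$, and $\dot\Theta(\infty)=0$ if $\xi_0=\infty$.
\item[(H3)] One of the following holds.
\begin{itemize}
\item[(a)] $\det\cL(X_0,0,\cdot)\not\equiv0$.
\item[(b)] For $\gamma=0$, real $\xi$ and all $X$, the matrices $A,G,\Theta$ are Hermitian. At $(X_0,0)$, the matrix $A$ is singular, $\Theta\ge0$ for real $\xi$, and $\rank\cL(\xi)=\rank A$ for all $\xi\in\C$.
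\end{itemize}
\end{itemize}
Differentiating $\Theta\cL w=\ell w$ in $\gamma$ gives, at $(X_0,0)$,
\begin{equation}\label{dot}
\Theta(\xi_0)\dot Gw=\dot\ell(\xi_0)w,\qquad w\in\cN(\xi_0).
\end{equation}

We call $\cL$ \emph{admissible} if it satisfies these hypotheses after multiplication on both sides by smooth invertible matrices independent of $\xi$. If $\cL$ is admissible, then so is $-\cL^\dagger$: replace $(\ell,\Theta)$ by $(-\ell^\dagger,\Theta^\dagger)$.

\begin{proposition}\label{p:sym}
Let $\cL$ be admissible. Suppose that $|v|\le C|\widetilde Bv|$ for $v\in\cF_+(\gamma)$, uniformly for $\gamma>0$ near $\gamma_*$. Then near $(X_0,\gamma_*)$ there are a smooth matrix $S(X,\gamma)$ and constants $c,C>0$ such that
\begin{equation}\label{sym}
SA=(SA)^*,\qquad\Im(SG)\ge c\gamma,\qquad SA+CB^*B\ge cA^*A.
\end{equation}
\end{proposition}

\begin{lemma}\label{l:KYP}
Let $W$ be Hermitian, with $\langle Ww,w\rangle>0$ for all nonzero $w\in\bigcup_{\xi\in\widehat\R}\cN(\xi)$. Then $W+\Im(A^*RG)>0$ at $(X_0,0)$ for some Hermitian $R$.
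\end{lemma}

\begin{proof}
Otherwise, separation from the cone of positive definite matrices gives a nonzero $Z\ge0$ with $\Tr\big(Z(W+\Im(A^*RG))\big)\le0$ for all Hermitian $R$. Hence $\Tr(ZW)\le0$ and $GZA^*=AZG^*$. The matrices $Y_\pm=(G\pm iA)Z^{1/2}$ then satisfy $Y_+Y_+^*=Y_-Y_-^*$, so $Y_+=Y_-U$ with $U$ unitary.

Take an orthonormal basis with $Ue_j=\sigma_je_j$, and put $w_j=Z^{1/2}e_j$. Then $(1-\sigma_j)Gw_j+i(1+\sigma_j)Aw_j=0$. Thus $w_j\in\cN(\xi_j)$ with $\xi_j=i(1+\sigma_j)/(1-\sigma_j)\in\widehat\R$. It follows that $\Tr(ZW)=\sum\langle Ww_j,w_j\rangle>0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{p:sym}}
If $S'$ satisfies \eqref{sym} for $(U\cL V,BV)$, then $(V^*)^{-1}S'U$ does so for $(\cL,B)$. We may therefore pass to an equivalent pencil. When $SA$ is Hermitian, the last inequality in \eqref{sym} expresses positive definiteness on a complement of $\ker A$. So it suffices to check that inequality at $(X_0,\gamma_*)$.

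\smallskip\noindent{\bf 1.} {\em The case $\gamma_*>0$.}
We may assume that $A=\diag(I,I,0)$ everywhere, and that at the base point $G=\diag(-M_+,-M_-,I)$ with $\pm\Im M_\pm>0$. The matrix $B$ is injective on the first block. Hence $S=\diag(-\varepsilon I,I,iI)$ works for small $\varepsilon>0$.

\smallskip\noindent{\bf 2.} {\em A reduction for $\gamma_*=0$.}
We shall find a non-negative Hermitian form $\Phi$ on $\ran A(X_0)$ whose null space $\cF$ is a limit point of $\cF_+(\gamma)$ as $\gamma\to0$. For each $\varepsilon>0$ we shall also find a smooth $S_0(X)$ such that
\begin{itemize}
\item[(i)] $S_0A$ is Hermitian and $\Im(S_0G(X,0))\ge0$ for all $X$ near $X_0$;
\item[(ii)] $\Re\langle S_0\dot Gw,w\rangle<0$ at $X_0$ for all nonzero $w\in\bigcup_{\widehat\R}\cN(\xi)$;
\item[(iii)] $\langle S_0Au,u\rangle\ge\Phi(Au)-\varepsilon|Au|^2$ at $X_0$.
\end{itemize}
This suffices. Apply Lemma~\ref{l:KYP} to $W=-\Re(S_0\dot G)$ and set $S=S_0+\gamma A^*R$. Then $SA$ is Hermitian and
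\[
\Im(SG)=\Im(S_0G(X,0))+\gamma\big(W+\Im(A^*RG(X,0))\big)+O(\gamma^2)\ge c\gamma.
\]
By passage to the limit, $\widetilde B$ is injective on $\cF$. So $\Phi(v)+|\widetilde Bv|^2\ge c|v|^2$ on $\ran A$, and (iii) gives the last part of \eqref{sym} for small $\varepsilon$.

From now on $\gamma=0$ unless otherwise stated. In Steps 3 to 6 we assume (H3a).

\smallskip\noindent{\bf 3.} {\em Non-real roots.}
Take a contour in $\Im\xi<0$ around the zeros of $\det\cL(X_0,0,\cdot)$ in that half-plane. Put
\[
Y(\sigma)=\frac1{2\pi i}\oint e^{-i\sigma\xi}\cL(\xi)^{-1}d\xi,\qquad
S_e=A^*\int_0^\infty Y(\sigma)^*Y(\sigma)\,d\sigma.
\]
Since $YG=-iY'A$, we have $\Im(S_eG)=\frac12A^*Y(0)^*Y(0)A$, so $S_e$ satisfies (i). If $w\in\cN(\xi_1)$ with $\xi_1\in\widehat\R$, then at $X_0$ either $Aw=0$ or $\cL(\xi)^{-1}Aw=w/(\xi-\xi_1)$. Hence $YAw=0$, and $S_e$ contributes nothing to (ii).

\smallskip\noindent{\bf 4.} {\em Real roots, including infinity.}
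Let $\xi_0$ be one of the finitely many points of $\widehat\R$ with $\cN(\xi_0)\ne0$. Use the coordinate $z=\xi-\xi_0$, or $z=-1/\xi$ if $\xi_0=\infty$. In both cases $\Im z$ and $\Im\xi$ have the same sign. For $q(z)$ holomorphic near $0$ and real on $\R$, define
\begin{equation}\label{Sq}
R_q=\frac1{2\pi i}\oint\frac q\ell\,\Theta^\dagger\Theta\,d\xi,\qquad
S_{\xi_0}=\begin{cases}A^*R_q,&\xi_0\ne\infty,\\ A^*R_q+q(0)\,\Theta|_{\xi=\infty},&\xi_0=\infty.\end{cases}
\end{equation}
The contour is a small positively oriented circle about $z=0$. These matrices are smooth in $X$, and $R_q$ is Hermitian.

We have $\Theta G=\ell-\xi\Theta A$. In particular $\Theta|_{\xi=\infty}A=0$, so $S_{\xi_0}A=A^*R_qA$. The same identity and its adjoint give
\[
S_{\xi_0}G=-\frac1{2\pi i}\oint\frac{\xi q}\ell A^*\Theta^\dagger\Theta A\,d\xi\quad(\xi_0\ne\infty),\qquad
S_\infty=\frac1{2\pi i}\oint\frac q{z\ell}\,G^*\Theta^\dagger\Theta\,dz.
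\]
Thus $S_{\xi_0}A$ and $S_{\xi_0}G$ are Hermitian for all $X$, and (i) holds.

Now let $X=X_0$ and $w\in\cN(\xi_1)$. For finite $\xi_1$ we have $\Theta Aw=\ell w/(\xi-\xi_1)$, whence
\[
\langle A^*R_q\dot Gw,w\rangle=\frac1{2\pi i}\oint q\,\langle\Theta\dot Gw,w\rangle\frac{d\xi}{\xi-\xi_1}.
\]
If $\xi_0=\infty$, this cancels the extra term in \eqref{Sq}, because $d\xi/(\xi-\xi_1)$ has residue $-1$ at infinity. If $\xi_1=\infty$, then $Aw=0$ and only the extra term can contribute. By \eqref{dot}, in all cases
\begin{equation}\label{kern}
\langle S_{\xi_0}\dot Gw,w\rangle=\begin{cases}q(0)\dot\ell(\xi_0)|w|^2,&\xi_1=\xi_0,\\0,&\xi_1\ne\xi_0.\end{cases}
\end{equation}

For $v=Au$, put $\phi=\Theta v$ if $\xi_0\neq\infty$, and $\phi=\Theta v/z$ if $\xi_0=\infty$. Then $\phi=\sum_{j\ge0}\phi_jz^j$ is holomorphic, and
\begin{equation}\label{res}
\langle S_{\xi_0}Au,u\rangle=\operatorname*{Res}_{z=0}\ \frac q\ell\,\phi^\dagger\phi.
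\end{equation}

\smallskip\noindent{\bf 5.} {\em The choice of $q$.}
Write $\ell(X_0,0,z)=az^n+O(z^{n+1})$ with $a\ne0$. If $n=0$, take $q=-1$ and set $\kappa=0$; then \eqref{res} vanishes.

Let $n\ge1$. For small $\gamma>0$, the $n$ zeros of $\ell(X_0,\gamma,\cdot)$ near $0$ are asymptotic to the roots of $z^n=i\gamma\dot\ell(\xi_0)/a$. None is real. Let $\kappa$ be the number of those with $\Im z<0$. Then $\kappa=n/2$ for even $n$, and $\kappa=(n-\operatorname{sgn}a)/2$ for odd $n$.

Choose real $h_0,\dots,h_{n-1}$ such that
\[
(h_{i+j})_{0\le i,j<\kappa}\ge2I,\qquad ah_{n-1}<0.
\]
The first condition is met by large multiples of the moments of a positive density. It involves $h_{n-1}$ only if $2\kappa=n+1$, and then $a<0$, so the two conditions are compatible. For any vectors $\psi_j$, the Cauchy-Schwarz inequality gives
\[
\sum_{i+j<n}h_{i+j}\langle\psi_i,\psi_j\rangle\ge\sum_{j<\kappa}|\psi_j|^2-C\sum_{\kappa\le j<n}|\psi_j|^2.
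\]
For $\rho\ge1$ put $q=\ell(X_0,0,z)\sum_{j<n}\rho^{2\kappa-2-j}h_jz^{-j-1}$. Then $q(0)<0$. Taking $\psi_j=\rho^{\kappa-1-j}\phi_j$ and using \eqref{res}, we obtain
\[
\langle S_{\xi_0}Au,u\rangle\ge\sum_{j<\kappa}|\phi_j|^2-C\rho^{-2}|Au|^2.
\]
In view of \eqref{kern}, for large $\rho$ the matrix $S_0=S_e+\sum_{\xi_0}S_{\xi_0}$ satisfies (i)--(iii) with
\[
\Phi(v)=\int_0^\infty|Y(\sigma)v|^2d\sigma+\sum_{\xi_0}\sum_{j<\kappa}|\phi_j|^2.
\]

\smallskip\noindent{\bf 6.} {\em The null space of $\Phi$.}
Suppose $v_\gamma\in\cF_+(\gamma)$ and $v_\gamma\to v$ along a sequence $\gamma\to0$. By \eqref{FT}, $\cL^{-1}v_\gamma$ is holomorphic in $\Im\xi<0$. Passing to the limit gives $Yv\equiv0$. Moreover, $\Theta v_\gamma=\ell\cL^{-1}v_\gamma$ vanishes at the $\kappa$ zeros of $\ell$ with $\Im z<0$. Hence the limit $\phi$ vanishes to order at least $\kappa$. Thus every limit point of $\cF_+(\gamma)$ lies in $\cF$.

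It remains to compare dimensions. To $v\in\cF$ assign the principal parts of $\cL^{-1}v$ in $\Im\xi>0$, and those of $\phi/\ell$ at the points $\xi_0$. This map is injective: if all these parts vanish, then $\cL^{-1}v$ is entire and tends to zero at infinity.

The parts of the first kind span a space of dimension at most $n_+$, the number of zeros of $\det\cL(X_0,0,\cdot)$ in $\Im\xi>0$. At $\xi_0$ the pole of $\phi/\ell$ has order at most $n-\kappa$. Its leading coefficient lies in $\cN(\xi_0)$, because $\cL\phi/\ell=v$, or $(zG-A)\phi/\ell=v$ at infinity. These parts therefore span at most $\mu(n-\kappa)$ dimensions. Hence
\[
\dim\cF\le n_++\sum_{\xi_0}\mu(n-\kappa)\le\dim\cF_+(\gamma)
\]
for small $\gamma>0$. The last inequality holds because $\ell^\mu$ divides $\det\cL$. This completes the proof under (H3a).

\smallskip\noindent{\bf 7.} {\em The case {\rm(H3b)}.}
Now $\ell(X_0,0,\cdot)\equiv0$. The matrix $-I$ satisfies (i). It also satisfies (ii), since \eqref{dot} and $\Theta\ge0$ give $\dot\ell\langle\dot Gw,w\rangle=\langle\dot Gw,\Theta\dot Gw\rangle>0$.

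Apply (H2) at $\xi_0=0$. Take a small real interval $J$ about $0$ and put
\[
S_J=A\int_J\Theta\,d\xi,\qquad\Phi(v)=\int_J\langle\Theta(X_0,0,\xi)v,v\rangle\,d\xi.
\]
Both $S_JA$ and $S_JG=\int_J(\ell A-\xi A\Theta A)\,d\xi$ are Hermitian. At $X_0$ we have $\Theta Aw=0$ for $w\in\cN(\xi_1)$, because $(\xi-\xi_1)\Theta Aw=\ell w=0$ if $\xi_1$ is finite. Hence $S_0=S_J-\varepsilon'I$ satisfies (i)--(iii) for small $\varepsilon'>0$.

We identify $\cF$. The identity \eqref{dot} holds at each $\xi\in J$, so $\ran\Theta(\xi)=\cN(\xi)$ and $\ker\Theta(\xi)=\ran\cL(\xi)$. Therefore $\cF\subset\bigcap_{\xi\in J}\ran\cL(\xi)$.

By Kronecker's theorem \cite[Chapter XII]{Ga}, every pencil is equivalent to a direct sum of a regular pencil and of uniquely determined blocks $\xi(I_n\ 0)-(0\ I_n)$, $n\ge0$, and transposes of such blocks. The rank hypothesis excludes the regular part. Since the pencil is Hermitian, the blocks of the two kinds have the same sizes. The range of a transposed block is annihilated by $(1,\xi,\dots,\xi^n)$, so these ranges have trivial intersection over $J$. Consequently $\dim\cF\le\frac12\rank A$.

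Let $v_\gamma=Au_\gamma(0)\in\cF_\pm(\gamma)$ be bounded. Step 2, applied to $-I$, gives a bounded $S$ with the first two properties in \eqref{sym}. Integrating $\Im\langle S\cL(D_x)u_\gamma,u_\gamma\rangle=0$ over the half-line yields $\gamma\|u_\gamma\|^2_{L^2}\le C$. By \eqref{FT}, $\Theta v_\gamma=\pm i\ell\hat u_\gamma$. Since $\ell=O(\gamma)$, this is $O(\gamma^{1/2})$ in $L^2(J)$. Thus the limit points of both $\cF_+(\gamma)$ and $\cF_-(\gamma)$ lie in $\cF$. Their dimensions add up to $\rank A$, so they all equal $\cF$. \qed

\section{Reduction to an admissible pencil}\label{s:red}

\subsection{Characteristic coordinates}\label{s:coord}
We first solve \eqref{eik}. Let $\varrho$ be the signed distance to $\Gamma$, and extend $\lambda_0$ smoothly across the boundary. The interior conormal bundle of $\Gamma$ is Lagrangian and $\lambda_0$ vanishes on it, so it is invariant under the Hamilton flow of $\lambda_0$. Let $\Psi_t$ send a point to the base point, at time $t$, of the orbit starting from $d\varrho$. On $\Gamma$ this is the flow of the vector field $\partial_\omega\lambda_0(\nu)$.

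By homogeneity, the Hamilton flow preserves the canonical one-form. Hence $\Psi_t^*d\varrho$ is a positive multiple of $d\varrho$ along $\Gamma$. It follows that $\Psi_t$ is a diffeomorphism near $\Gamma$, locally uniformly in $t$. The function $x=\varrho\circ\Psi_t^{-1}$ solves \eqref{eik} and is a defining function of the boundary.

The new coordinates preserve $t$, so $P$ keeps its type. We continue to write $\lambda_j(\eta,\xi)$ for the transformed eigenvalues. Now $\lambda_0(0,1)=0$ throughout a collar of the boundary.

Let $\mu_0$ be the multiplicity of $\lambda_0$. The coefficient of $\xi^{m-\mu_0}$ in $p$ is a nonzero multiple of $(\tau+\partial_\eta\lambda_0(0,1)\cdot\eta)^{\mu_0}$, and no higher power of $\xi$ occurs. So for $\gamma>0$ the polynomial $p(\zeta,\cdot)$ has degree $m-\mu_0$ and no real zero. Deforming to $\eta=0$ shows that it has $k$ zeros in $\Im\xi>0$.

Suppose that $(\tau_0,\eta_0)$ defines a characteristic line. Then $\eta_0\ne0$, so the $\lambda_j(\eta_0,\cdot)$ are analytic on $\R$, and one of them is identically $-\tau_0$. Letting $\xi\to+\infty$ shows that it is $\lambda_0$. Therefore
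\begin{equation}\label{egamma}
p(\tau_0-i\gamma,\eta_0,\xi)=(-i\gamma)^{\mu_0}e_\gamma(\xi),
\end{equation}
where $e_\gamma$ is polynomial in $(\gamma,\xi)$, and $e_0$ is real, of degree $m-\mu_0$, and without real zeros. In particular $2k=m-\mu_0$.

Below, $X=(t,y,x,\tau,\eta)$, the point $X_0$ lies over the boundary, and $\zeta\ne0$.

\subsection{Systems}
Let $\cL=\tau-i\gamma+A(\eta,\xi)$ be the principal symbol. Its leading matrix $A=A(0,1)$ has constant rank, and (H1) has just been proved.

Let $\xi_0$ be a finite real root. The corresponding eigenvalue $\lambda$ of $A(\eta,\xi)$ and its spectral projection $\Pi_\lambda$ extend holomorphically in $\xi$, and the identity $A(\eta,\xi)\Pi_\lambda=\lambda\Pi_\lambda$ persists. Then (H2) holds with
\[
\ell=\tau-i\gamma+\lambda,\qquad\Theta=\Pi_\lambda+\ell\,(\cL+\Pi_\lambda)^{-1}(I-\Pi_\lambda).
\]
At infinity use the eigenvalue $\lambda_0(\eta/\xi,1)$ and its projection $\Pi_0$. Both are holomorphic in $1/\xi$, and the eigenvalue vanishes at $1/\xi=0$. So (H2) holds with
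\[
\ell=\tau-i\gamma+\xi\lambda_0(\eta/\xi,1),\qquad\Theta=\Pi_0+(\ell/\xi)(\cL/\xi+\Pi_0)^{-1}(I-\Pi_0).
\]
Away from characteristic lines we have (H3a). On a characteristic line, under Theorem~\ref{t:S}(b), $\Theta$ is an orthogonal projection for real $\xi$, and (H3b) holds. Thus $\cL$ is admissible.

\subsection{Scalar equations}
Introduce $v_j=D_x^ju$ for $0\le j\le r$, and $w_i=P_iu$ for $1\le i\le s$. Write $P_s=\sum_{j\le r}\tilde a_{s+j}D_x^j$, where $\tilde a_n$ has the same principal symbol as $a_n$. With $w_0=f$, the equation $Pu=f$ is equivalent to
\begin{equation}\label{mixed}
D_xw_{i+1}-w_i+a_iv_0=0\ \ (0\le i<s),\qquad
\sum_{j\le r}\tilde a_{s+j}v_j=w_s,\qquad
D_xv_j=v_{j+1}\ \ (j<r).
\end{equation}
Let $\Lambda=(D_t^2-\Delta_\Gamma+\gamma^2)^{1/2}$; we use the same letter for its principal symbol $|\zeta|$. Conjugate \eqref{mixed} by $e^{\gamma t}$, and take as unknown the vector $U$ with components $\Lambda^{m-1-j}e^{-\gamma t}v_j$ and $\Lambda^{i-1}e^{-\gamma t}w_i$. Multiply the three groups of equations by $\Lambda^i$, $\Lambda^s$ and $\Lambda^{m-1-j}$. We obtain a first-order system with principal symbol
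\begin{equation}\label{bk}
\cL=\begin{pmatrix}M&K_s^T\\K_r&0\end{pmatrix},\qquad
K_n=\xi E_n-\Lambda E_n',\quad E_n=(I_n\ 0),\quad E_n'=(0\ I_n).
\end{equation}
The matrix $M=(M_{ij})_{0\le i\le s,\,0\le j\le r}$ is independent of $\xi$, is real for $\gamma=0$, and satisfies
\begin{equation}\label{Mp}
\sum M_{ij}(\xi/\Lambda)^{i+j}=\Lambda^{1-m}p(\zeta,\xi).
\end{equation}
The leading matrix $A$ is constant, and its kernel is the direction of $v_r$. Thus, for the frozen problem with $|\zeta|=1$, the vector $AU$ is a rearrangement of $\tr_\zeta$.

We check admissibility. Add to column $0$ the columns $j=1,\dots,r$, multiplied by $(\xi/\Lambda)^j$, and do likewise with the rows $i=1,\dots,s$. Then \eqref{Mp} gives $\det\cL=\pm p$, whence (H1). Since $\dim\ker K_r=1$ and $K_s^T$ is injective, each $\cN(\xi)$ has dimension at most one.

At a finite real root take $(\ell,\Theta)=\pm(\det\cL,\adj\cL)$. At infinity divide this pair by $\xi^{m-1}$; then $\Theta(\infty)=\pm\adj A$ is constant. Strict hyperbolicity gives $\partial_\tau p\ne0$ at each nonzero real characteristic covector, including $(0,0,1)$. We choose the sign so that $\dot\ell>0$, and (H2) follows. Away from characteristic lines (H3a) holds.

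Suppose that $X_0$ defines a characteristic line and that $r=k$. Then $r=s$ by \eqref{egamma}. For an $r\times r$ matrix $Z$, multiply $\cL$ on the left and on the right by
\[
\begin{pmatrix}I&-E_r^TZ\\0&I\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}I&0\\ZE_r&I\end{pmatrix}.
\]
This changes only $M$. It adds $\Lambda(\beta-\alpha)\sum Z_{ij}\alpha^i\beta^j$ to the polynomial $\sum M_{ij}\alpha^i\beta^j$. The polynomial of $M^T-M$ is divisible by $\beta-\alpha$. Hence a smooth choice of $Z$ replaces $M$ by $(M+M^T)/2$, and \eqref{Mp} is preserved.

Now $\cL$ and $\Theta$ are real symmetric for $\gamma=0$ and real $\xi$. The entries of $M$ are linear in the coefficients of $p(\zeta,\cdot)$, so $M=0$ at $(X_0,0)$. There $\rank\cL(\xi)=m-1$ for all $\xi\in\C$. Finally, $\Theta/\dot\ell$ is a globally defined continuous family of real symmetric matrices of rank one on $\widehat\R$, so it has a constant sign. Replacing $(\cL,\Theta)$ by $(-\cL,-\Theta)$ if necessary, we obtain (H3b).

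\section{Resolvent estimates and duality: Proof of Theorems~\ref{t:E} and \ref{t:S}}\label{s:proof}

We use three standard tools.
\begin{itemize}
\item The pseudodifferential calculus with parameter $\gamma\ge1$ on $\R\times\Gamma$, with the sharp G\aa rding inequality: an operator of order one with non-negative Hermitian principal symbol has real part bounded below on $L^2$, uniformly in $\gamma$ \cite{CP,BS}.
\item The Cauchy problem for operators of type (E) or (S) on the whole space. It is uniquely solvable and has finite speed of propagation. For zero initial data, the weighted $H^{m-1}$ norm of the solution, respectively its weighted $L^2$ norm, is at most $C\gamma^{-1}\|f\|_\gamma$ \cite{CP,BS}.
\item For type (E), if $Pu\in L^2_{\rm loc}$, then microlocal $H^{m-1}$ regularity propagates along null bicharacteristics \cite[Theorem 26.1.4]{Ho}.
\end{itemize}
In Subsections~\ref{s:model} and \ref{s:patch} we assume \eqref{ULC}. We also assume either the hypothesis of Theorem~\ref{t:S} or, for type (E), that there is no characteristic line or $r=k$.

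\subsection{The problem in a collar}\label{s:model}
Let $\Pi$ be the orthogonal projection onto $(\ker A)^\perp$. We make the leading matrix equal to $\Pi$. For type (S), multiply the system by $(A+I-\Pi)^{-1}$, which exists because $A$ is diagonalizable. For type (E), permute the equations, and also multiply the $l$-th boundary condition by $\Lambda^{m-1-m_l}$. After conjugation by $e^{\gamma t}$, the problem reads
\begin{equation}\label{model}
D_x\Pi U+\cG U=F\quad(x>0),\qquad\cB U=h\quad(x=0).
\end{equation}
Here $\cG$ and $\cB=\cB\Pi$ are tangential operators of orders one and zero, with principal symbols $G$ and $B$. The pencil $\xi\Pi+G$ is admissible, and \eqref{ULC} supplies the other hypothesis of Proposition~\ref{p:sym}.

That proposition also applies to the adjoint pencil $-\xi\Pi-G^*$. By Green's formula and a count of roots, its stable space is $\cF_+^\perp\cap\ran\Pi$. By \eqref{ULC}, $B$ has rank $k$ up to $\gamma=0$, so the orthogonal projection $B^\sharp$ onto $\ker B\cap\ran\Pi$ is smooth. Any $z\in\cF_+^\perp\cap\ran\Pi$ splits as $v+w$, with $v\in\cF_+$, $w\in\ran B^\sharp$ and $|w|\le C|z|$. Then $|z|^2=\langle B^\sharp z,w\rangle$, so $|z|\le C|B^\sharp z|$.

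The conditions \eqref{sym} are convex in $S$. By compactness and a partition of unity on $\{|\zeta|=1,\ \gamma\ge0\}$, both pencils have symmetrizers, homogeneous of degree zero, for $T_0-2\le t\le T+2$ and $x\le3\delta$, with some $0<\delta<\delta_0/2$. We extend the differential operators and the symmetrizers to $\R\times\Gamma\times\R_+$ as follows. In the coefficients and symbols, replace $t$ and $x$ by smooth functions of $t$ and of $x$ with values in these ranges. These functions are the identity for $T_0-1\le t\le T+1$ and $x\le2\delta$, and are constant near infinity.

\begin{proposition}\label{p:model}
For large $\gamma$ and all $F,h\in L^2$, problem \eqref{model} has a unique solution $U\in L^2$, and
\begin{equation}\label{resolvent}
\gamma\|U\|^2+|\Pi U|^2\lesssim\gamma^{-1}\|F\|^2+|h|^2,
\end{equation}
where $\|\cdot\|$ and $|\cdot|$ are the interior and boundary $L^2$ norms. The underlying differential system, that is $P$ itself or \eqref{mixed} with arbitrary right-hand sides, is causal: if its data vanish for $t<t_0$, then so does its solution.
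\end{proposition}

\begin{proof}
{\bf 1.} Put $H=S\Pi=\Pi H\Pi$ and
\[
\mathcal H=\Pi\,(\Re\Op H)\,\Pi,\qquad\mathcal S=\mathcal H+(\Op S)(I-\Pi).
\]
Then $\mathcal S$ has principal symbol $S$, and $\mathcal S\Pi=\mathcal H$ is exactly self-adjoint. So no error term involves $D_xU$. If $U$, its first tangential derivatives and $D_x\Pi U$ are in $L^2$, integration by parts gives
\[
\Im(\mathcal SF,U)=\tfrac12\langle\mathcal HU,U\rangle_{x=0}+\Im(\mathcal S\cG U,U)+O(\|U\|^2).
\]
By \eqref{sym} and the sharp G\aa rding inequality, the second term on the right is at least $(c\gamma-C)\|U\|^2$. G\aa rding's inequality for $H+CB^*B+I-\Pi$, applied to $\Pi U$, bounds the first term below by $c|\Pi U|^2-C|h|^2$. This proves \eqref{resolvent} for such $U$.

\smallskip\noindent{\bf 2.} Let $U\in L^2$ be any solution. The equation shows that $\Pi U$ has a trace in $H^{-1/2}$. Let $j_\varepsilon$ be a scalar Friedrichs mollifier in $(t,y)$, and set
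\[
J_\varepsilon=\Pi j_\varepsilon\Pi+(I-\Pi)j_\varepsilon(I-\Pi).
\]
This operator commutes with $\Pi$ and differs from $j_\varepsilon$ by a bounded family of order $-1$. Hence $[D_x\Pi+\cG,J_\varepsilon]$ and $[\cB,J_\varepsilon]$ are bounded families of tangential operators of orders $0$ and $-1$, and they tend strongly to zero. So Step 1 applies to $J_\varepsilon U$, whose data converge to $(F,h)$ in $L^2$. This gives \eqref{resolvent} and uniqueness. The same arguments apply to the adjoint operator with boundary operator $(\Op B^\sharp)\Pi$.

\smallskip\noindent{\bf 3.} By \eqref{resolvent}, the solvable data form a closed subspace of $L^2\times L^2$. Let $(Z,b)$ be orthogonal to it. Green's formula gives $\Pi D_xZ+\cG^*Z=0$ and $\Pi Z|_{x=0}=-i\cB^*b$. Since $B$ is surjective and $B^\sharp B^*=0$, for large $\gamma$ we have
\[
|b|\lesssim|\Pi Z|\lesssim|(\Op B^\sharp)\cB^*b|\lesssim\gamma^{-1}|b|.
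\]
The middle inequality is the adjoint estimate. Thus $b=0$, and then $Z=0$. This proves existence.

\smallskip\noindent{\bf 4.} For causality take $t_0=0$, and let $\theta_n=(1+e^{-t})/(1+e^{-t}/n)$. Each $\theta_n$ is bounded, and $|\theta_n^{(j)}|\le C_j\theta_n$ uniformly in $n$. Conjugating the differential system by $\theta_n$ changes $\cG$ and $\cB$ by bounded families of orders $0$ and $-1$. So \eqref{resolvent} holds for all the conjugated problems, with a common threshold for $\gamma$ and a common constant.

Since $\theta_n\le2$ on the support of the data, letting $n\to\infty$ shows that the solution for the weight $\gamma$ is also the solution for $\gamma+1$. Iterate. The norms of the data grow at most polynomially with the weight, so \eqref{resolvent} forces the solution to vanish for $t<0$.
\end{proof}

We now extend data from $t<T$ to all times, by reflection after multiplication by $e^{-\gamma t}$. By causality, the restriction of the solution to $t<T$ depends neither on the extension nor on $\gamma$. We obtain a causal solution operator $\mathcal R_0$ for $(P,B)$ in the collar. It satisfies \eqref{estS}, or \eqref{estE} with at most $r$ normal derivatives.

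For type (E), the solution $u$ is moreover in $H^{m-1}_{\rm loc}$ for $x>0$. At covectors with $(\tau,\eta)\ne0$ this follows from its tangential regularity. Along a bicharacteristic through $(\tau,\eta)=0$, the quantities $x,\tau,\eta,\xi$ are constant, because $p(0,0,\xi)\equiv0$. Such a curve reaches $t<T_0$, where $u=0$, and propagation of regularity applies.

\subsection{Sufficiency}\label{s:patch}
{\bf 1.} {\em Existence.}
Choose a finite partition of unity $\chi_0,\chi_1,\dots$ on $[T_0,T]\times\overline\Omega$. Let $\chi_0$ be supported in $x<\delta$, and the other $\chi_j$ in cylinders over small balls compactly contained in $\Omega$. Choose cutoffs $\tilde\chi_j$ equal to one near the support of $\chi_j$, supported in $x<2\delta$ or in the same cylinders, with $\tilde\chi_0=1$ for $x\le3\delta/2$. For $j\ge1$, extend $P$ from the $j$-th cylinder to the whole space by composing its coefficients with a smooth map into a slightly larger cylinder. Let $\mathcal R_j$ solve the corresponding Cauchy problem. Put
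\[
u_0=\mathcal R_0(\chi_0f,g),\qquad u_j=\mathcal R_j(\chi_jf),\qquad\mathcal R(f,g)=\sum_j\tilde\chi_ju_j.
\]
Then $(P,B)\mathcal R=I+\cE$, where $\cE(f,g)=\big(\sum_j[P,\tilde\chi_j]u_j,\,0\big)$.

By the interior regularity above and the closed graph theorem, $\cE$ is bounded on the unweighted space of data. By causality, the bound holds uniformly on every interval $(-\infty,T')$ with $T'\le T$. Integrate its square against $2\gamma e^{-2\gamma T'}dT'$, and add $e^{-2\gamma T}$ times the case $T'=T$. This shows that $\cE$ is bounded, uniformly in $\gamma\ge1$, for the norm on the right of \eqref{estS} or \eqref{estE}.

By finite speed of propagation there is an $\epsilon>0$ with the following property: if $(f,g)$ vanishes for $t<t_0$, then $\cE(f,g)$ vanishes for $t<t_0+\epsilon$. Hence $\cE$ is nilpotent. The function $\mathcal R(I+\cE)^{-1}(f,g)$ solves \eqref{ibvp} and satisfies the required estimate.

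\smallskip\noindent{\bf 2.} {\em Uniqueness.}
Let $u$ be a solution with zero data which vanishes for $t<t_0$. For $t<t_1=\min(t_0+\epsilon,T)$ it is supported in $x\le\delta$, where $\epsilon>0$ is independent of $t_0$. Let $\theta(t)$ be supported in $t<t_1$ and equal to one for $t<t_2$, with $t_2<t_1$ arbitrary. For type (S), causality applied to $\theta u$ gives $u=0$ for $t<t_2$.

For type (E) we apply causality to $(\theta v_j,\theta w_i)$. This is allowed once we know that $W_i=\Lambda^{i-1}e^{-\gamma t}\theta w_i\in L^2$ for every such $\theta$. Put $\partial=\Lambda^{-1}D_x$. By \eqref{mixed},
\[
W_s\in L^2,\qquad W_i-\partial W_{i+1}\in L^2\quad(1\le i<s),\qquad\partial W_1\in L^2.
\]
So each $W_i$ is a finite sum of terms $\partial^jg_j$ with $g_j\in L^2$. Any such sum $W$ with $\partial W\in L^2$ lies in $L^2$. To see this, take $\varphi\in C_c^\infty(0,1)$ of integral one. In the spectral representation of $\Lambda$, put $W'=\int\varphi(\sigma)W(x+\sigma/\Lambda)\,d\sigma$. Then $W'\in L^2$ by integration by parts, and $\|W-W'\|\lesssim\|\partial W\|$. Applying this to $W_1,W_2,\dots$ in turn gives the claim.

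In both cases $u=0$ for $t<t_1$, and finitely many steps give $u=0$.

\subsection{Necessity}\label{s:nec}
Take local coordinates centered at a boundary point, a function $v\in C_c^\infty(\overline{\R^{1+d}_+})$, and $\gamma>0$. Apply the estimate with weight $n\gamma$ to $e^{n\gamma t}v(nt,ny,nx)$, and let $n\to\infty$. This gives the estimate for the frozen principal parts, with the same constant. Next take $v=\chi(\varepsilon t,\varepsilon y)e^{i(\tau t+\eta\cdot y)}V(x)$ and let $\varepsilon\to0$. For $1\le|\zeta|\le2$, $\gamma>0$ and Schwartz functions $V$ on $[0,\infty)$, we obtain
\begin{equation}\label{ode}
\gamma\|V\|^2+|\tr_\zeta V|^2\lesssim\gamma^{-1}\|P_\zeta V\|^2+|B_\zeta V|^2.
\end{equation}
This implies \eqref{ULC}.

Let $P$ be of type (E), with a characteristic line $(\tau_0,\eta_0)$ of length one. Take $\zeta=(\tau_0-i\gamma,\eta_0)$ and let $\gamma\to0$. All coefficients of $P_\zeta$ and of $P_{i,\zeta}$ are then $O(\gamma)$.

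If $r>k$, choose a fixed $V$ whose vector $(D_x^jV(0))_{j<r}$ is nonzero and is annihilated by the $k$ boundary conditions at $\gamma=0$. The right side of \eqref{ode} tends to zero, while the trace term does not.

If $r<k$, let $V_\gamma$ be the decaying solution of $e_\gamma(D_x)V=0$ with $D_x^jV(0)=0$ for $j<k-1$ and $D_x^{k-1}V(0)=1$. By \eqref{egamma} it has a nonzero limit in $L^2$. But $P_\zeta V_\gamma=0$ and $B_\zeta V_\gamma=O(\gamma)$, so \eqref{ode} gives $\gamma\lesssim\gamma^2$.

Both cases are impossible, so $r=k$. This proves Theorem~\ref{t:E}(a) and the equivalence in Theorem~\ref{t:S}.

\subsection{The Cauchy-Dirichlet problem}
For Theorem~\ref{t:E}(b) it remains to verify \eqref{ULC} at level $k$. Let $|\zeta|=1$ and $\gamma>0$. Factor $p(\zeta,\xi)=p_+(\xi)\sum_nc_n\xi^n$, where $p_+$ has degree $k$, has its zeros in $\Im\xi>0$, and has a coefficient vector of length one. By compactness, $\|q_1q_2\|\ge c\|q_1\|\|q_2\|$ for polynomials of bounded degree. Hence the $c_n$ are bounded.

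Let $[\,\cdot\,]$ denote the polynomial part. The symbol of $P_i$ is
\[
[\xi^{-i}p]=\sum_{n\ge i}c_n\xi^{n-i}p_++\sum_{n<i}c_n[\xi^{n-i}p_+].
\]
Decaying solutions satisfy $p_+(D_x)V=0$, so the first sum annihilates them. The second sum has degree less than $k$ and bounded coefficients. Thus $|\tr_\zeta V|\le C\sum_{j<k}|D_x^jV(0)|$, as required. \qed

\subsection{Initial data for Hermitian systems}
For Hermitian systems the usual energy identity applies to the mollified solutions in the proof of Proposition~\ref{p:model}. Passing to the limit, we see that the solutions of \eqref{ibvp} lie in $C([T_0,T],L^2(\Omega))$ and satisfy this identity.

Let $\Pi_+$ be the positive spectral projection of $A(\nu)$. By \eqref{ULC} at $\eta=0$, $B$ is injective on $\ran\Pi_+$. Decaying solutions of the frozen problem satisfy $\langle A(\nu)V(0),V(0)\rangle\ge0$. Hence $B\Pi_+$ also satisfies \eqref{ULC}.

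For $\varphi\in C_c^\infty(\Omega)$ we can therefore solve $Pu'=0$, $\Pi_+u'|_\Sigma=0$, $u'(T_0)=\varphi$, by taking $u'-\varphi$ as the unknown. This boundary condition is strictly dissipative. So the energy identity bounds $\sup_t\|u'(t)\|_{L^2}$ and $\|\tr u'\|_{L^2}$ by $C\|\varphi\|_{L^2}$. By density the construction extends to $\varphi\in L^2(\Omega)$. Adding the solution of \eqref{ibvp} with data $(f,g-Bu')$ completes the proof of Theorem~\ref{t:S}. \qed

\section{An ill-posed symmetric problem: Proof of Theorem~\ref{t:C}}\label{s:ex}

\noindent{\bf 1.} {\em The system.}
For $|\beta|\le1/4$ consider
\begin{equation}\label{block}
\begin{cases}
D_ta+\bar\beta D_yv_1=0,\\
D_tv_1+D_xv_2+D_yv_1+\beta D_ya=0,\\
D_tv_2+D_xv_1-D_yv_2=0.
\end{cases}
\end{equation}
This system is Hermitian. Its eigenvalues depend on $\beta$ only through $|\beta|$. They lie within $|\eta|/4$ of $0$ and $\pm|(\eta,\xi)|$, so they are distinct.

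Let $I_n$ be the middle third of $(\frac1{n+1},\frac1n)$. Choose $\chi_n\in C_c^\infty(\frac1{n+1},\frac1n)$ with $0\le\chi_n\le1$, $\chi_n=1$ on $I_n$, and $\chi_n^{(l)}=O(n^{2l})$. Let $P$ be the direct sum of two copies of \eqref{block}, with the smooth coefficients
\[
\beta_j(t)=\sum_{n\ge2}2^{-n}\chi_n(t)e^{ijn^4t},\qquad j=0,1.
\]
Since $|\beta_0|=|\beta_1|$, every eigenvalue has multiplicity two. Collect the values of $v_1\pm v_2$ for the two copies in $v_\pm\in\C^2$, and set
\[
Bu=v_+-Kv_-,\qquad K=c_0\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.
\]
The constant $c_0$ is chosen below. Note that $K^2=0$.

\smallskip\noindent{\bf 2.} {\em The uniform Lopatinskii condition.}
For frozen coefficients and $\gamma>0$, each copy has a one-dimensional space of decaying solutions. On it, the energy identity gives $v_1-v_2=\mathsf m(v_1+v_2)$ with $|\mathsf m|\le1$. The number $\mathsf m$ is the same for both copies, because a constant phase of $\beta$ can be absorbed in $a$. Thus $Bu=(I-\mathsf mK)v_+$. The inverse $I+\mathsf mK$ is bounded, so \eqref{ULC} holds uniformly, whatever $c_0$ is.

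\smallskip\noindent{\bf 3.} {\em Growing solutions.}
Put $\varepsilon=4^{-n}$ and $\eta=4^nn^4$. For $z$ near $-i$, the $j$-th copy has on $I_n$ the exact solution
\[
(v_1,v_2)=e^{i(n^4zt+\eta y+\eta\rho_jx)}(1-\varepsilon z,\ \rho_j),\qquad
a=-\frac{\bar\beta_j\eta}{n^4(z-j)}\,v_1,
\]
where
\[
\rho_j^2=(1-\varepsilon z)\Big(\frac1{z-j}-1-\varepsilon z\Big),\qquad\Im\rho_j>0.
\]
Its reflection coefficient is $\mathsf m_j=(1-\varepsilon z-\rho_j)/(1-\varepsilon z+\rho_j)$. A nontrivial combination of the two solutions satisfies $Bu=0$ if and only if
\begin{equation}\label{disp}
\det\big(I-K\diag(\mathsf m_0,\mathsf m_1)\big)=1-c_0(\mathsf m_0-\mathsf m_1)=0.
\end{equation}
For $\varepsilon=0$ and $\Im z<0$, the numbers $\rho_0^2$ and $\rho_1^2$ are non-real and distinct. So $\mathsf m_0-\mathsf m_1$ is holomorphic and nowhere zero in this half-plane. It tends to zero at infinity, and hence is not constant. Choose $c_0$ so that \eqref{disp} holds at $z=-i$, $\varepsilon=0$. By Hurwitz's theorem, for large $n$ equation \eqref{disp} has a root $z_n$, and $z_n\to-i$.

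The corresponding solution grows on $I_n$ at the exponential rate $n^4(1+o(1))$. Multiply it by a cutoff which rises from $0$ to $1$ on the first third of $I_n$, and call the result $u_n$. Let $T_n$ be the right endpoint of $I_n$. Then $Bu_n=0$, and $Pu_n$ is supported in that first third. The length of $I_n$ is comparable to $n^{-2}$, while each derivative costs at most a factor $C^n$. Therefore
\[
\|u_n\|_{L^2(Q_n)}\ge C_l^{-n}e^{cn^2}\|Pu_n\|_{H^l(Q_n)},
\]
which proves the theorem. \qed

\begin{remark}\label{r:ns}
In this example $\tau=0$ defines a characteristic line when $\beta=0$, and the rank drops at $\xi=\pm i\eta$. The symmetry assumption in Theorem~\ref{t:S}(b) cannot be dropped either; compare \cite[Example B.1]{MO}. Take $\beta=1$ in \eqref{block}, delete the term $\bar\beta D_yv_1$, and let $Bu=v_1+v_2$. The system is strictly hyperbolic, and both \eqref{ULC} and the rank condition hold. Let $v$ be a test function with $D_xv(0)=-v(0)\ne0$. For $\zeta=(-i\gamma,1)$, the vector $V=(-v-D_x^2v,\,v,\,D_xv)$ satisfies $P_\zeta V=-i\gamma V$ and $B_\zeta V=0$. This contradicts \eqref{ode} as $\gamma\to0$.
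\end{remark}

\end{document}
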